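# A short proof of the sharp spectral multiplier theorem for Grushin operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Martini–Sikora multiplier theorem for $L=-\Delta_x-|x|^2\Delta_y$, with the sharp smoothness threshold in all dimensions. The proof uses no Hermite asymptotics, Lie groups, heat kernel bounds or complex interpolation. Its main point is that oscillator eigenfunctions, rescaled to a common energy, are orthogonal for the weight $|x|^2$. The same argument applies when $|x|^2$ is replaced by any homogeneous polynomial that is positive away from the origin.

## 1. Introduction

Let $L=-\Delta_x-|x|^2\Delta_y$ on $\mathbb R^n_x\times\mathbb R^m_y$, where $n,m\ge1$. Put $d=n+m$ and $Q=n+2m$. Fix $\eta\in C_c^\infty((1/2,2))$ with $\sum_{t\in2^{\mathbb Z}}\eta(\lambda/t)=1$ for $\lambda>0$, and set
$$\|F\|_{MW_2^s}=\sup_{t>0}\|\eta\,F(t\,\cdot)\|_{W_2^s(\mathbb R)} .$$
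Other nonzero cutoffs give equivalent norms.

**Theorem 1.** *If $s>d/2$, then for every Borel function $F:\mathbb R\to\mathbb C$ and every $1<p<\infty$,*
$$\|F(L)\|_{L^1\to L^{1,\infty}}\le C_s\|F\|_{MW_2^s},\qquad \|F(L)\|_{L^p\to L^p}\le C_{s,p}\|F\|_{MW_2^s}.$$
*If $\kappa>(d-1)/2$, the Bochner–Riesz means $(1-tL)_+^\kappa$ are bounded on $L^p$ for $1\le p\le\infty$, uniformly in $t\ge0$.*

### Previous results

Martini and Sikora [MS] proved this with $d$ replaced by $\max\{d,2m\}$, so Theorem 1 contains their main theorem. Their proof combines:

- a lifting to a Heisenberg–Reiter group, a subelliptic estimate, and interpolation of operator domains;
- pointwise bounds for Hermite functions through the turning point, and for Hermite projection kernels;
- Gaussian heat kernel bounds and the weighted estimates that follow from them;
- a second interpolation between two weighted estimates, and integration of the weights using a formula for the control distance.

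Martini and Müller [MM] obtained the sharp threshold $d/2$ in all dimensions. They keep the weighted framework, refine the Hermite estimates, and replace the subelliptic estimate by a calculus of difference operators on Hermite expansions. Dall'Ara and Martini [DM1, DM2] treat other coefficients by a detailed analysis of one-dimensional Schrödinger operators.

### What is new

Theorem 1 is known, but the proof is new and uses none of the tools just listed. Two elementary arguments replace them.

1. The eigenfunction sum in the Plancherel formula is bounded by orthogonality and the maximum principle (Lemma 2), in the same way for all $n$.
2. For a multiplier of bandwidth $r$, the oscillator modes with eigenvalue at least $r$ need only Cauchy–Schwarz. The other modes can be localized one at a time by integration by parts, with no cancellation between modes (Proposition 3).

Section 6 shows that the proof also gives a sharp theorem for higher-step operators, which is new to my knowledge.

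Several ideas are borrowed. Weighted orthogonality at fixed energy is the classical orthogonality of "Sturmian functions" [Ro]. Dyadic blocks of modes and their localization in $y$ appear in [MM] and [N]. The use of band-limited multipliers goes back to [CGT] and [CS]. Section 5 is the standard Calderón–Zygmund argument of [DMc], in the wave equation form of [CS] and [S]; it is included for completeness.

## 2. Standard facts

We write points as $w=(x,y)$ and $z=(a,b)$. The letters $M$ and $r$ range over $\{1,2,4,\dots\}$. Implicit constants never depend on $M$, $r$, the mode $\alpha$, or the points involved.

**Balls and finite speed** ([RS, §§4–5]; see also [Me]). The control distance of $L$ satisfies $\operatorname{dist}(w,z)\ge|x-a|$, and its balls satisfy
$$|B(z,\ell)|\simeq \ell^{d}(\ell+|a|)^m,\qquad \ell>0. \tag{1}$$
In particular, Lebesgue measure is doubling. The kernel of $\cos(t\sqrt L)$ is supported where $\operatorname{dist}\le|t|$. Hence, if $G$ is an even Schwartz function with $\operatorname{supp}\widehat G\subset[-\ell,\ell]$, Fourier inversion shows that the kernel of $G(\sqrt L)$ is supported where $\operatorname{dist}\le\ell$.

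**Calderón–Zygmund covering** ([CW], [S]). Given $f\in L^1$ and $\Lambda>0$, there are balls $B_j$, whose doubles $2B_j$ have bounded overlap, such that
$$|f|\lesssim\Lambda\ \text{ a.e. off }\textstyle\bigcup_j B_j,\qquad \int_{B_j}|f|\lesssim\Lambda|B_j|,\qquad \sum_j|B_j|\lesssim\|f\|_1/\Lambda. \tag{2}$$

**Two Euclidean facts.** The first is the interior gradient estimate [GT, Theorem 3.9]:
$$|\nabla u(x)|\lesssim\sup_{|x'-x|\le1}\big(|u(x')|+|\Delta u(x')|\big). \tag{3}$$
The second is that $\Delta+1$ has a real, radial, locally integrable fundamental solution $E$ on $\mathbb R^n$, smooth away from $0$, with
$$|E(x)|+|\nabla E(x)|\lesssim|x|^{-(n-1)/2}\qquad(|x|\ge1). \tag{4}$$
To see (4), note that $v(t)=t^{(n-1)/2}E(t)$ solves $v''+v=c_nt^{-2}v$. So $v^2+v'^2$ is bounded for $t\ge1$ by Gronwall's inequality.

## 3. Eigenfunctions at a common energy

The oscillator $-\Delta+|x|^2$ has an orthonormal basis of real Schwartz eigenfunctions $h_\alpha$, $\alpha\in\mathbb N^n$, with eigenvalues $N_\alpha=2|\alpha|+n$. We need nothing else about them. The rescaled functions $\phi_\alpha(x)=N_\alpha^{-n/4}h_\alpha(N_\alpha^{-1/2}x)$ have norm one and satisfy
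$$(\Delta+1)\phi_\alpha=N_\alpha^{-2}|x|^2\phi_\alpha. \tag{5}$$
Let $I_M=\{\alpha:M\le N_\alpha<2M\}$.

**Lemma 2.** *For all $x\in\mathbb R^n$ and all integers $j\ge0$,*
$$\sum_{\alpha\in I_M}\phi_\alpha(x)^2\lesssim e^{-|x|/M},\qquad\qquad |(x\cdot\nabla)^j\phi_\alpha(x)|\lesssim_j N_\alpha^{\,j}.$$

*Proof.* Assume that $I_M$ is nonempty, and consider the vector-valued function $\Phi=(\phi_\alpha)_{\alpha\in I_M}$.

**Step 1: orthogonality.** Let $u=c\cdot\Phi$, where $c$ is a real unit vector. Write $u=\sum_Nu_N$ by grouping the terms with $N_\alpha=N$. The $\phi_\alpha$ within one group are orthonormal, so $\sum_N\|u_N\|_2^2=1$.

Since $\Delta+1$ is symmetric, (5) gives
$$(N^{-2}-N'^{-2})\int|x|^2u_Nu_{N'}=0,\qquad N^{-2}\int|x|^2u_N^2=\|u_N\|_2^2-\|\nabla u_N\|_2^2 .$$
So the functions $|x|u_N$ are mutually orthogonal, and $\||x|u\|_2\le2M$. By Cauchy–Schwarz and taking the supremum over $c$, for real $f$,
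$$\Big|\int f\,\Phi\Big|\le2M\,\big\|f/|x|\big\|_2. \tag{6}$$

**Step 2: the maximum principle.** The function $S=|\Phi|^2$ tends to $0$ at infinity, and (5) gives
$$\Delta S\ge2\,\Phi\cdot\Delta\Phi\ge2\Big(\frac{|x|^2}{4M^2}-1\Big)S.$$
Thus $S$ attains its maximum at a point $x_0$ with $|x_0|\le2M$. Also $\Delta S\ge S$ for $|x|\ge3M$.

For a unit vector $\omega$, put $v=S-S(x_0)e^{3M-\omega\cdot x}$. If $v$ were positive somewhere, it would attain a positive maximum. At that point $\omega\cdot x>3M$, so $\Delta v\ge v>0$, which is impossible. Hence
$$S(x)\le S(x_0)\min\{1,e^{3M-|x|}\}\le S(x_0)\,e^{3-|x|/M}.$$
The first assertion will follow once we show that $|\Phi(x_0)|\lesssim1$.

**Step 3: the value at the maximum.** Define $\rho_0$ by $\rho_0^{1/2}(|x_0|+\rho_0)=3M$. Since $|x_0|+1\le3M$, we have $\rho_0\ge1$. Put $\rho=8\rho_0$ if $|x_0|/4<\rho_0<2|x_0|$, and $\rho=\rho_0$ otherwise. Then either $\rho\le|x_0|/4$ or $\rho\ge2|x_0|$, so
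$$\rho^{1/2}(|x_0|+\rho)\simeq M,\qquad |x|\ge\tfrac13(|x_0|+\rho)\ \text{ when }\ \rho\le|x-x_0|\le2\rho. \tag{7}$$

Fix a real $\chi\in C_c^\infty(\{|x|<2\})$ equal to $1$ on the unit ball, and let $E_\rho(x)=\chi((x-x_0)/\rho)E(x-x_0)$. Then
$$(\Delta+1)E_\rho=\delta_{x_0}+R_\rho,$$
where $R_\rho$ is supported in the annulus in (7). By (4), $|R_\rho|\lesssim\rho^{-(n+1)/2}$, so $\|R_\rho\|_2\lesssim\rho^{-1/2}$. Testing against $\phi_\alpha$ and using (5), we get
$$\phi_\alpha(x_0)=N_\alpha^{-2}\int|x|^2E_\rho\,\phi_\alpha-\int R_\rho\,\phi_\alpha .$$
Therefore
$$|\Phi(x_0)|\le M^{-2}\Big|\int|x|^2E_\rho\,\Phi\Big|+\Big|\int R_\rho\,\Phi\Big|.$$

Fix $\nu\in(0,1)$, depending only on $n$, with $9\int_{|x|<\nu}|E|\le1/2$. On the ball $|x-x_0|<\nu$ we have $|x|\le3M$ and $|\Phi|\le|\Phi(x_0)|$. So this ball contributes at most $|\Phi(x_0)|/2$ to the first term. Applying (6) to what remains, and then (4) and (7), gives
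$$\begin{aligned}\tfrac12|\Phi(x_0)|&\le\frac2M\big\||x|E_\rho\big\|_{L^2(|x-x_0|\ge\nu)}+2M\big\|R_\rho/|x|\big\|_2\\&\lesssim\frac{\rho^{1/2}(|x_0|+\rho)}{M}+\frac{M}{\rho^{1/2}(|x_0|+\rho)}\lesssim1 .\end{aligned}$$

**Step 4: derivatives.** Let $\alpha\in I_M$. Differentiate (5) and apply (3). Induction on $|\beta|$, starting from the bound just proved, gives
$$|\partial^\beta\phi_\alpha(x)|\lesssim_\beta(1+|x|/M)^{2|\beta|}e^{-|x|/(2M)}.$$
Hence $|x^\beta\partial^\beta\phi_\alpha|\lesssim_\beta M^{|\beta|}$, which implies the second assertion. ∎

## 4. Kernel estimates

The Fourier transform in $y$ turns $L$ into $-\Delta_x+|\xi|^2|x|^2$. For $\xi\ne0$ put $\lambda=(N_\alpha|\xi|)^{1/2}$. The functions
$$\lambda^{n/2}\phi_\alpha(\lambda x)=|\xi|^{n/4}h_\alpha(|\xi|^{1/2}x)$$
form an orthonormal eigenbasis for this operator, with eigenvalues $\lambda^2$. Thus $L$ is unitarily equivalent to multiplication by $N_\alpha|\xi|$ on $L^2(\mathbb N^n\times\mathbb R^m)$. In particular, its spectrum is absolutely continuous.

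Let $G$ be an even Schwartz function. The $\alpha$-th component of $G(\sqrt L)$ has kernel
$$K_\alpha(w,z)=(2\pi)^{-m}\int_{\mathbb R^m}G(\lambda)\,\lambda^n\phi_\alpha(\lambda x)\phi_\alpha(\lambda a)\,e^{i\xi\cdot(y-b)}\,d\xi. \tag{8}$$
Put $K^M=\sum_{\alpha\in I_M}K_\alpha$ and $\|G\|_*=\|(1+|\lambda|)^QG\|_{L^2(\mathbb R)}$. Norms of kernels are taken in $w$, with $z$ fixed.

Plancherel's theorem in $y$, orthonormality in $x$, and the substitution $|\xi|=\lambda^2/N_\alpha$ give
$$\|K^M\|_2^2=c_m\int_0^\infty|G(\lambda)|^2\sum_{\alpha\in I_M}N_\alpha^{-m}\phi_\alpha(\lambda a)^2\;\lambda^{Q-1}d\lambda .$$
We have $Q-1\ge2m$, and $\lambda^{2m}e^{-\lambda u}\lesssim(1+\lambda)^{2m}(1+u)^{-2m}$ for $\lambda,u\ge0$. So Lemma 2 yields
$$\|K^M\|_2\lesssim M^{-m/2}(1+|a|/M)^{-m}\|G\|_*. \tag{9}$$
Summing geometric series over $M\le|a|$ and $M>|a|$, we obtain
$$\sum_{M\ge r}\|K^M\|_2\lesssim(r+|a|)^{-m/2}\|G\|_*. \tag{10}$$
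Thus $K=\sum_MK^M$ converges in $L^2(dw)$ uniformly in $z$, and is the kernel of $G(\sqrt L)$.

Fix an even Schwartz function $\psi$ with $\psi(0)=1$, $\widehat\psi\ge0$ and $\operatorname{supp}\widehat\psi\subset[-\frac12,\frac12]$. Then $\psi\ge\cos1>0$ on $[-2,2]$.

**Proposition 3.** *Let $\gamma>d/2$, and let $\theta(\lambda)=\lambda^{2k}\psi(\lambda)$, where $k$ is a sufficiently large integer depending only on $\gamma,n,m$. If $g\in L^2(\mathbb R)$ is even and $\operatorname{supp}\widehat g\subset[-r,r]$, then*
$$\|(\theta g)(\sqrt L)\|_{L^1\to L^1}\lesssim r^\gamma\|g\|_2 .$$

*Proof.* Put $\varepsilon=(\gamma-d/2)/m$ and take $k\ge m+2d/\varepsilon$. Normalize $\|g\|_2=1$. Cauchy–Schwarz on the Fourier side gives $\|g^{(j)}\|_\infty\lesssim r^{j+1/2}$. The function $G=\theta g$ is even and Schwartz, with $\|G\|_*\lesssim1$.

By finite speed, for almost every $z$ the function $K(\cdot,z)$ vanishes outside $B=B(z,2r)$. It therefore suffices to bound $\sum_M\|K^M\|_{L^1(B)}$ uniformly in $z$. For $M<r$ we split $B$ using the set
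$$\Omega_M=\{w:\ |x-a|\le2r,\ |y-b|\le r^{1+\varepsilon}M\}.$$

**(i) The blocks $M\ge r$.** By Cauchy–Schwarz, (1) and (10),
$$\sum_{M\ge r}\|K^M\|_{L^1(B)}\lesssim|B|^{1/2}(r+|a|)^{-m/2}\lesssim r^{d/2}.$$

**(ii) The blocks $M<r$, inside $\Omega_M$.** By Cauchy–Schwarz and (9),
$$\|K^M\|_{L^1(\Omega_M)}\lesssim r^{n/2}(r^{1+\varepsilon}M)^{m/2}M^{-m/2}=r^{(d+\varepsilon m)/2}.$$
There are $\log_2r$ such blocks, so their total is $O(r^\gamma)$.

**(iii) The blocks $M<r$, outside $\Omega_M$.** We treat each $\alpha\in I_M$ separately. Substituting $\zeta=N_\alpha\xi$ in (8) gives
$$K_\alpha(w,z)=(2\pi N_\alpha)^{-m}\int_{\mathbb R^m} A(|\zeta|^{1/2})\,e^{i\zeta\cdot(y-b)/N_\alpha}\,d\zeta,$$
where
$$A(\lambda)=\lambda^{2k+n}\psi(\lambda)g(\lambda)\phi_\alpha(\lambda x)\phi_\alpha(\lambda a).$$
Since $N_\alpha<r$, Lemma 2 and the bounds on $g^{(j)}$ give, uniformly in $x$ and $a$,
$$|(\lambda\partial_\lambda)^jA(\lambda)|\lesssim_{j,J}r^{j+1/2}\lambda^{2k+n}(1+\lambda)^{-J}\qquad(j,J\in\mathbb N).$$
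By the chain rule,
$$|\partial_\zeta^\beta [A(|\zeta|^{1/2})]|\lesssim_{\beta,J}r^{|\beta|+1/2}|\zeta|^{k+n/2-|\beta|}(1+|\zeta|)^{-J}.$$
So $A(|\zeta|^{1/2})$ is $C^k$ on $\mathbb R^m$, and its derivatives of order at most $k$ have $L^1$ norm $O(r^{k+1/2})$. Integrating by parts $k$ times gives
$$|K_\alpha(w,z)|\lesssim r^{1/2}M^{-m}\Big(\frac{rM}{|y-b|}\Big)^k.$$
On $B\setminus\Omega_M$ we have $|x-a|\le2r$ and $|y-b|>r^{1+\varepsilon}M$. Hence
$$\|K_\alpha\|_{L^1(B\setminus\Omega_M)}\lesssim r^{d+1/2-\varepsilon(k-m)}\le r^{-n}.$$
There are $O(r^n)$ indices with $N_\alpha<r$, so these terms total $O(1)$. ∎

We also need two consequences of scaling. With $D_t(x,y)=(tx,t^2y)$, the operator $G(\sqrt L/t)$ has kernel $t^QK(D_tw,D_tz)$. First, its norm on $L^1$ is therefore independent of $t$. Second, (10) with $r=1$ and (1) show that the kernel $P_\ell$ of $\psi(\ell\sqrt L)$ satisfies
$$\|P_\ell(\cdot,z)\|_2^2\lesssim\ell^{-Q}(1+|a|/\ell)^{-m}\simeq|B(z,\ell)|^{-1}. \tag{11}$$

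## 5. Proof of Theorem 1

Fix $\gamma\in(d/2,s)$, take $\theta$ from Proposition 3, and normalize $\|F\|_{MW_2^s}=1$. By Sobolev embedding, $|F|\lesssim1$ almost everywhere on $(0,\infty)$. Since the spectrum is absolutely continuous, $\|F(L)\|_{L^2\to L^2}\lesssim1$.

**An estimate away from a ball.** We claim that if $f\in L^2$ vanishes outside a ball $B$ of radius $\ell$, then
$$\big\|F(L)\big(1-\psi(\ell\sqrt L)\big)f\big\|_{L^1((2B)^c)}\lesssim\|f\|_1. \tag{12}$$
For $\lambda\ne0$, write
$$F(\lambda^2)(1-\psi(\ell\lambda))=\sum_{t\in2^{\mathbb Z}}(\theta g_t)(\lambda/t),\qquad g_t(\lambda)=\frac{\eta(|\lambda|)}{\theta(\lambda)}F(t^2\lambda^2)\big(1-\psi(t\ell\lambda)\big).$$
On $[1/2,2]$, the function $1-\psi(t\ell\,\cdot)$ and each of its derivatives are $O(\min\{1,t\ell\})$. Also $\theta>0$ there, and $\lambda\mapsto\lambda^2$ is a diffeomorphism. Hence $\|g_t\|_{W_2^s}\lesssim\min\{1,t\ell\}$.

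Split $g_t=\sum_rg_{t,r}$ by restricting $\widehat{g_t}(\tau)$ to $|\tau|\le1$ when $r=1$, and to $r/2<|\tau|\le r$ when $r\ge2$. This series converges uniformly, and $\|g_{t,r}\|_2\lesssim r^{-s}\min\{1,t\ell\}$.

The operator in (12) is then the strong $L^2$ sum $\sum_t\sum_rT_{t,r}$, where $T_{t,r}=(\theta g_{t,r})(\sqrt L/t)$. By finite speed, $T_{t,r}f$ vanishes outside $2B$ unless $t\ell<2r$. By Proposition 3 and Fatou's lemma, the left side of (12) is at most a constant times
$$\sum_rr^{\gamma-s}\sum_{t:\ t\ell<2r}\min\{1,t\ell\}\,\|f\|_1\lesssim\sum_rr^{\gamma-s}(1+\log r)\,\|f\|_1\lesssim\|f\|_1 .$$

**Weak type $(1,1)$.** Let $f\in L^1\cap L^2$ and $\Lambda>0$. Take balls $B_1,B_2,\dots$ as in (2), with radii $\ell_j$. Let $f_j$ be the restriction of $f$ to $B_j\setminus\bigcup_{i<j}B_i$, and put $u_j=\psi(\ell_j\sqrt L)f_j$.

Each $u_j$ vanishes outside $2B_j$. By (11), doubling and (2),
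$$\|u_j\|_2^2\lesssim|B_j|^{-1}\|f_j\|_1^2\lesssim\Lambda\|f_j\|_1.$$
By bounded overlap and (2), the function $u=(f-\sum_jf_j)+\sum_ju_j$ satisfies $\|u\|_2^2\lesssim\Lambda\|f\|_1$. In $L^2$ we have
$$F(L)f=F(L)u+\sum_jF(L)(f_j-u_j).$$
By (12), the last sum has $L^1$ norm $O(\|f\|_1)$ outside $\bigcup_j2B_j$. Chebyshev's inequality now gives
$$|\{|F(L)f|>\Lambda\}|\lesssim\frac{\|u\|_2^2}{\Lambda^2}+\sum_j|2B_j|+\frac{\|f\|_1}{\Lambda}\lesssim\frac{\|f\|_1}{\Lambda}.$$
The $L^p$ bounds follow from the Marcinkiewicz theorem and duality.

**Bochner–Riesz means.** Choose $d/2<\gamma<s<\kappa+1/2$. Decompose $(1-\lambda^2)_+^\kappa-\psi(\lambda)$ as $\sum_t(\theta g_t)(\lambda/t)$ in the same way. This function is locally in $W_2^s$, smooth near $0$, zero at $0$, and Schwartz near infinity. Hence $\|g_t\|_{W_2^s}\lesssim\min\{t,1/t\}$, and Proposition 3 gives $\sum_{t,r}\|T_{t,r}\|_{L^1\to L^1}<\infty$.

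The operator $\psi(\sqrt L)$ is bounded on $L^1$ by (11), finite speed and Cauchy–Schwarz. Therefore so is $(1-L)_+^\kappa$. Scaling and Schur's test for the symmetric kernel give all $t$ and $p$. ∎

## 6. Higher-step operators

The proof used no formula for the $h_\alpha$, so it applies more widely.

**Theorem 4.** *Let $V$ be a homogeneous polynomial of degree $2\sigma\ge2$ on $\mathbb R^n$, positive away from $0$. Then Theorem 1 holds for $-\Delta_x-V(x)\Delta_y$, with the same thresholds, for all $n,m\ge1$.*

The threshold $d/2$ is sharp because the operator is elliptic where $x\ne0$; see [DM1, §1]. For $\sigma\ge2$ it was known when $n=m=1$ [DM2], and when $V$ is a sum of functions of one variable and $n\ge\sigma m$ [DM1]. Removing the dimension restriction and the separation of variables are open questions 1 and 3 of [DM1]. Theorem 4 does both for the present class of $V$.

*Proof.* The facts quoted from [RS] hold whenever $V\simeq|x|^{2\sigma}$, with $|B(z,\ell)|\simeq\ell^d(\ell+|a|)^{\sigma m}$. Now $Q=n+(1+\sigma)m$ and $D_t(x,y)=(tx,t^{1+\sigma}y)$.

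The operator $-\Delta+V$ has an orthonormal basis of real Schwartz eigenfunctions $h_\alpha$, with eigenvalues $\mu_\alpha\to\infty$. Rescaling $y$ multiplies $V$ by a constant, so we may assume that $V\ge|x|^{2\sigma}$ and that all $\mu_\alpha\ge1$. Put
$$\phi_\alpha(x)=\mu_\alpha^{-n/4}h_\alpha(\mu_\alpha^{-1/2}x),\qquad N_\alpha=\mu_\alpha^{(1+\sigma)/(2\sigma)}.$$
Then (5) becomes $(\Delta+1)\phi_\alpha=N_\alpha^{-2\sigma}V\phi_\alpha$. Lemma 2 holds as stated, with the following changes to its four steps.

1. Orthogonality holds for the weight $V$. The right side of (6) becomes $(2M)^\sigma\|f/|x|^\sigma\|_2$.
2. We have $\Delta S\ge2\big((|x|/2M)^{2\sigma}-1\big)S$, with the same consequences.
3. Define $\rho_0$ by $\rho_0^{1/2}(|x_0|+\rho_0)^\sigma=(3M)^\sigma$, and replace the constant $9$ by $\max_{|x|\le3}V$. The two final terms become $\rho^{1/2}(|x_0|+\rho)^\sigma M^{-\sigma}\simeq1$ and its reciprocal.
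4. The exponent $2|\beta|$ becomes $2\sigma|\beta|$.

Integrating the first bound of Lemma 2 gives $\#I_M\lesssim M^n$. So there are again $O(r^n)$ indices with $N_\alpha<r$.

Formula (8) holds with $\lambda=(N_\alpha^\sigma|\xi|)^{1/(1+\sigma)}$. Since $Q-1\ge(1+\sigma)m$, estimates (9) and (10) become
$$\|K^M\|_2\lesssim M^{-\sigma m/2}(1+|a|/M)^{-(1+\sigma)m/2}\|G\|_*,\qquad\sum_{M\ge r}\|K^M\|_2\lesssim(r+|a|)^{-\sigma m/2}\|G\|_* .$$

In Proposition 3, take $\theta=\lambda^{(1+\sigma)k}\psi$ with $k$ even. Use the condition $|y-b|\le r^{1+\varepsilon}M^\sigma$ in $\Omega_M$, and substitute $\zeta=N_\alpha^\sigma\xi$. Integration by parts gives
$$|K_\alpha(w,z)|\lesssim r^{1/2}M^{-\sigma m}\big(rM^\sigma/|y-b|\big)^k.$$
The three contributions (i)–(iii) therefore have the same bounds as before. The bound $\|P_\ell(\cdot,z)\|_2^2\lesssim|B(z,\ell)|^{-1}$ again follows by scaling, and Section 5 applies unchanged. ∎
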